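\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Map}{\mathfrak{M}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\hBall}{\overline{\mathrm{Ball}}}

\title{Growth and fluctuations of balls and hulls\\ in infinite planar maps of Cauchy type}
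\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the dual of the infinite critical Boltzmann planar map with exponent $a=2$. Budd, Curien and Marzouk showed that the hull of its ball of radius $r$ has volume $\exp((3\pi/\sqrt2+o(1))\sqrt r)$ in probability. We prove that this holds almost surely, and that the ball itself is much smaller: its volume is $\exp((c_\star+o(1))\sqrt r)$ for an explicit universal constant $c_\star\approx5.550$. We then identify the second order. The logarithms of the two volumes have Gaussian fluctuations of size $r^{1/4}$, for which we obtain a joint functional central limit theorem and laws of the iterated logarithm. No additional assumption on the weights is required.
\end{abstract}

\section{Introduction}

This paper concerns the volume growth of the infinite planar maps with high degrees of \cite{BC}, in the critical case $a=2$ studied by Budd, Curien and Marzouk \cite{BCM}. Their main theorem gives the first order of the logarithm of the volume of the \emph{hull} of a large ball. Our aim is to find the second order, and to treat the balls themselves with the same precision. We start with the model.

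\paragraph{The maps.}
Give a weight $q_k\ge0$ to each face of degree $2k$ of a rooted bipartite planar map. Suppose that $\q=(q_k)_{k\ge1}$ is admissible and critical (see \cite{Cur}) and that
\begin{equation}\label{eq:q}
q_k\sim \p\cdot c_\q^{-k+1}\cdot k^{-2}\qquad\text{as}\qquad k\to\infty,
\end{equation}
where $\p=\p_\q$ and $c_\q$ are tuned as in \cite{BCM}, so that \eqref{eq:tail} below holds. Let $\Map_\infty$ be the associated infinite Boltzmann map, with its root-edge opened into a face of degree two. This face is the root-vertex of the dual map $\Map_\infty^\dagger$. We write $\Ball_r$ for the sub-map of $\Map^\dagger_\infty$ spanned by the vertices within distance $r$ of the root-vertex. Its hull $\hBall_r$ is obtained by filling in all the faces of $\Ball_r$, except the one containing the infinite part of $\Map_\infty^\dagger$. The volume $\|\cdot\|$ is the number of faces. Theorem A of \cite{BCM} states that
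\begin{equation}\label{eq:BCM}
r^{-1/2}\log\|\hBall_r\|\longrightarrow 3\pi/\sqrt2\approx6.664\qquad\text{in probability.}
\end{equation}

\paragraph{Results.}
Let $\omega$ be the unique solution in $(1,3/2)$ of $\tan(\pi\omega)=2(2-\omega)/(\pi\omega)$, and put
\[
c_\star=\Big(2\pi^2\omega^2+8\pi\int_\omega^{3/2}(2-t)\cot(\pi t)\,\d t\Big)^{1/2},\qquad
\rho=\frac{2\pi^2\omega^2}{c_\star^2},\qquad \sigma=\Big(\frac{4\sqrt2\,\pi}{3}\Big)^{1/2}.
\]
Numerically, $\omega\approx1.142$, $c_\star\approx5.550$ and $\rho\approx0.836$.

\begin{thmA}[Almost sure growth]\label{thm:A}
We have $c_\star<3\pi/\sqrt2$ and, almost surely,
\[
\frac{\log\|\Ball_r\|}{\sqrt r}\xrightarrow[r\to\infty]{}c_\star
\qquad\text{and}\qquad
\frac{\log\|\hBall_r\|}{\sqrt r}\xrightarrow[r\to\infty]{}\frac{3\pi}{\sqrt2}.
\]
\end{thmA}

The volume of the ball is thus that of its hull raised to a power close to $0.83$. Our main result describes the fluctuations. They are governed by the process $X_t=t^{-1/2}\beta(t^{3/2})$, $t>0$, where $\beta$ is a standard Brownian motion.

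\begin{thmA}[Fluctuations]\label{thm:B}
There exist deterministic sequences $a_r\sim c_\star\sqrt r$ and $b_r\sim\pi\sqrt{2r}$ such that $\xi_r=\log\|\Ball_r\|-a_r$ and $\bar\xi_r=\log\|\hBall_r\|-\frac32b_r$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item In distribution, for uniform convergence on compact subsets of $(0,\infty)$,
\[
r^{-1/4}\big(\xi_{\lfloor rt\rfloor},\ \bar\xi_{\lfloor rt\rfloor}\big)_{t>0}
\xrightarrow[r\to\infty]{}\big(\omega\sigma X_{\rho t},\ \tfrac32\sigma X_t\big)_{t>0}.
\]
\item Almost surely, for either choice of sign,
\[
\limsup_{r\to\infty}\frac{\pm\xi_r}{r^{1/4}\sqrt{2\log\log r}}=\omega\sigma\rho^{1/4}
\qquad\text{and}\qquad
\limsup_{r\to\infty}\frac{\pm\bar\xi_r}{r^{1/4}\sqrt{2\log\log r}}=\frac32\sigma .
\]
\item One can take $a_r=c_\star\sqrt r$ and $b_r=\pi\sqrt{2r}$ as soon as
\begin{equation}\label{eq:R}
q_k=\p\cdot c_\q^{-k+1}\cdot k^{-2}\big(1+o((\log k)^{-1/2})\big).\tag{R}
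\end{equation}
\end{enumerate}
\end{thmA}

In particular the ball of radius $r$ fluctuates in step with the hull of the smaller radius $\rho r$.

\begin{rem}
Both theorems still hold if the volume of the ball is its number of edges or of vertices, see Section \ref{sec:balls}. Part (iii) becomes false if the $o$ in \eqref{eq:R} is replaced by $O$, see Remark \ref{rem:sharp}. The centring in (i) and (ii) must therefore depend on $\q$ in general.
\end{rem}

\paragraph{Earlier work.}
In the uniform infinite triangulation, balls and hulls have the same growth exponent \cite{Ang}. For maps with high degrees, hulls are studied in \cite{BC} when $a\neq2$ and in \cite{BCM} when $a=2$. The closest later results are due to Kammerer and concern finite maps with $a=2$ and a boundary of length $2\ell$. In such a map a typical face is at dual distance about $(\log\ell)^2/(2\pi^2)$ from the boundary, and the diameter has the same order \cite{K1}. The largest faces are at distance of order $\log\ell$, and these distances have a scaling limit \cite{K2}. The volume of a ball turns out to come from atypical points, which lie in a large deviation regime between these two behaviours. We are not aware of earlier fluctuation results for the volumes considered here.

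\paragraph{Techniques.}
We use the peeling process of \cite{Bud}, run by layers in all the holes at once as in \cite{BCK,BBCK}. The first step replaces distances by an additive functional of the perimeters, which we call the clock. It sharpens the interpolation of heights used in \cite{BCM}, an idea which goes back to \cite{CLG,BC}. The fluctuations of the hull then come from a martingale approximation of the clock.

Here is the picture for the ball. The perimeter of the hull reaches $\ex^x$ at a radius close to $x^2/(2\pi^2)$. The holes cut off at that time contribute their points lying within distance $r-x^2/(2\pi^2)$ of their boundary, and the best choice of $x$ corresponds to the radius $\rho r$. The main difficulty is to count these points up to a factor $\ex^{o(r^{1/4})}$, although \eqref{eq:q} comes with no rate of convergence. We do so by showing that an exact Legendre transform gives the count to this precision. The convergence \eqref{eq:BCM} is not used.

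\begin{center}
\emph{Throughout, $\q$ is fixed as in \eqref{eq:q}. Condition \eqref{eq:R} is assumed only where it is mentioned.}
\end{center}

\paragraph{Notation.}
The positive constants $c,C$ may depend on $\q$ and vary from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We put $\Delta x_n=x_{n+1}-x_n$. A function defined on integers is evaluated at a real number by taking the integer part.

\section{The peeling process and its clock}

In this section we recall the branching peeling by layers and collect estimates on the underlying random walk. We then show that distances can be read from perimeters alone.

\subsection{Branching exploration by layers}

The facts recalled here can be found in \cite{Bud,BC,BBCK,BCM,Cur}. Let $W^{(k)}$ be the total weight of finite maps with an unweighted root-face of degree $2k$, with $W^{(0)}=1$. For $k\ge0$ set $\nu(k)=q_{k+1}c_\q^k$ and $\nu(-k-1)=w(k)=2W^{(k)}c_\q^{-k-1}$. Then $\nu$ is a probability measure on $\Z$, and
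\begin{equation}\label{eq:tail}
\nu(k)\sim\nu(-k)\sim\p k^{-2}\quad\text{as }k\to\infty,\qquad w(k)\asymp(k+1)^{-2}\quad\text{for all }k\ge0.
\end{equation}
Under $\P_\ell$, let $S$ be the random walk with step law $\nu$ started from $\ell$. It oscillates. We put
\[
\tau(L)=\inf\{n\ge0:S_n>L\},\qquad\zeta(L)=\inf\{n\ge0:S_n\le L\},\qquad\zeta=\zeta(0).
\]
We have $\P_\ell(S_\zeta=0)=h^\downarrow(\ell):=4^{-\ell}\binom{2\ell}{\ell}$. The increasing function $h^\uparrow(\ell)=2\ell h^\downarrow(\ell)\asymp\sqrt\ell$ is harmonic for the walk killed at time $\zeta$, and $\P^\uparrow_\ell$ denotes the corresponding Doob transform.

Peeling an edge on the boundary of a hole of half-perimeter $\ell\ge1$ either reveals a new face, or splits the hole into two holes whose half-perimeters add up to $\ell-1$. If all holes are explored, their successive states form a tree, whose elements we call \emph{cells}. The \emph{size} of a cell is its half-perimeter. The cells of size $0$ are the \emph{leaves}, and the others are \emph{inner} cells.

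The cells containing an infinite part of $\Map_\infty$ form the \emph{spine}, and their sizes $(P_n)_{n\ge0}$ have law $\P_1^\uparrow$. A jump $\Delta P_n=-k-1<0$ cuts off a finite hole of size $k$, on the left or on the right with equal probabilities. Given the spine, finite holes evolve independently. One of size $\ell$ has a single child of size $\ell+k$, $k\ge0$, with probability $\nu(k)w(\ell+k)/w(\ell)$. It has an ordered pair of children of sizes $k$ and $\ell-1-k$ with probability $w(k)w(\ell-1-k)/(2w(\ell))$.

Label each boundary edge of a hole by the dual distance from the root to the explored face incident to it. In the peeling by layers, an inner cell of size $\ell$ has a segment of $U<2\ell$ edges labelled $H+1$, and its other edges are labelled $H$. One peels the edge immediately to the right of this segment, or any edge if $U=0$. A child of size $\ell'=\ell+k\ge1$ then has $U'$ edges labelled $H+1$, where
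\begin{enumerate}[label=(\alph*)]
\item $U'=U+2k+1$ if $k\ge0$;
\item $U'=\min(U,2\ell')$ if $k<0$ and its sibling is on the right;
\item $U'=\max(U+2k+1,0)$ if $k<0$ and its sibling is on the left.
\end{enumerate}
If $U'=2\ell'$, a layer is completed and $(H,U')$ is reset to $(H+1,0)$. By these rules, with a fair coin choosing between (b) and (c), we define a chain $(S_n,U_n,H_n)_{n<\zeta}$ under $\P_\ell$. The transitions above give the many-to-one formula: for the tree issued from a finite hole of size $\ell$, and any $g\ge0$,
\begin{equation}\label{eq:many}
\E\sum_{x\text{ in generation }n}g(\text{ancestral line of }x)
=\E_\ell\Big[\frac{w(S_n)}{w(\ell)}\,g(\text{chain up to time }n);\ n\le\zeta,\ S_n\ge0\Big].
\end{equation}

Inner cells are in bijection with the edges of $\Map_\infty^\dagger$, and $H(x)$ is the distance from the root to the nearer end of the edge peeled at $x$. Leaves are in bijection with the faces of $\Map^\dagger_\infty$, and the edges around a face are peeled at ancestors of its leaf. Let $N_r$ be the number of inner cells with $H\le r$, and $N'_r$ the number of leaves whose parent has $H\le r-1$. Along the spine, let $\theta_r=\inf\{n:H_n\ge r\}$, and let $V_n$ be the number of leaves in the holes cut off before time $n$. Then
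\begin{equation}\label{eq:geom}
N'_r\le\|\Ball_r\|\le N_r+1\qquad\text{and}\qquad V_{\theta_r}\le\|\hBall_r\|\le V_{\theta_{r+1}}+1 .
\end{equation}
For the hull, note that the holes cut off before $\theta_r$ are enclosed by edges of $\Ball_r$, while the infinite hole at time $\theta_{r+1}$ contains no such edge.

\subsection{Estimates on the random walk}

Define
\[
v(\ell)=\frac1{2\ell}\sum_{k=1}^\ell k\nu(-k),\qquad \Lambda_n=\sum_{i<n}v(S_i),\qquad T_n=\sum_{i<n}\frac1{S_i}.
\]
We call $\Lambda$ the \emph{clock}. By \eqref{eq:tail} there is a non-increasing function $\delta(u)\ge1/(1+u)$, tending to $0$, such that for all $\ell\ge1$, with $u=\log\ell$,
\begin{equation}\label{eq:delta}
\sup_{|k|\ge\sqrt\ell}|k^2\nu(k)-\p|\le\delta(u)\qquad\text{and}\qquad|2\ell v(\ell)-\p u|\le(1+u)\delta(u).
\end{equation}

Under \eqref{eq:R} we can and do choose $\delta(u)=o(u^{-1/2})$. To see this, recall that $h^\downarrow$ is the renewal mass function of the strict descending ladder heights. These therefore have law $\mu^-(k)=h^\downarrow(k-1)-h^\downarrow(k)$, $k\geq 1$. If $\mu^+$ is the law of the weak ascending ladder heights, duality and the Wiener--Hopf factorisation give
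\begin{equation}\label{eq:WH}
\mu^+(j)=\sum_{i\ge0}h^\downarrow(i)\nu(i+j),\qquad\nu(-k)=\sum_{j\ge0}\mu^+(j)\big(\mu^-(k)-\mu^-(k+j)\big).
\end{equation}
All terms are non-negative, $h^\downarrow(k)$ and $\mu^-(k)$ are multiples of powers of $k$ up to a factor $1+O(1/k)$, and the indices $j<\sqrt k$ carry a fraction $O(k^{-1/4})$ of the last sum. So a relative error $o((\log k)^{-1/2})$ passes from $\nu(k)$ to $\mu^+(k)$, and then to $\nu(-k)$.

Let $\varphi$ vanish on $(-\infty,0]$ and have a locally Lipschitz derivative on $(0,\infty)$. For $b\in[1/2,1)$ put
\[
|\varphi|_b=\operatorname*{ess\,sup}_{t>0}\frac{|\varphi(t)|+t|\varphi'(t)|+t^2|\varphi''(t)|}{t^b+t^{-b}},\qquad
\mathcal L\varphi=\mathrm{p.v.}\int_\R\frac{\varphi(1+z)-\varphi(1)}{z^2}\,\d z .
\]
For $\varphi(t)=t^s$ with $|s|<1$, a classical integral gives
\[
\mathcal L\varphi=\psi(s):=-\pi s\cot(\pi s).
\]
This is the Lamperti exponent of the killed Cauchy process, see \cite{CC,BBCK}. The function $\psi$ is even and strictly convex, with $\psi(\frac12)=0$, $\psi'(\frac12)=\pi^2/2$ and $\psi''(\frac12)=2\pi^2$.

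\begin{lem}\label{lem:gen}
The sums $\sum_{|k|\le K}k\nu(k)$ are bounded in $K$, and for all $\ell\ge1$,
\[
\Big|\ell\sum_k\nu(k)\big(\varphi(1+k/\ell)-\varphi(1)\big)-\p\,\mathcal L\varphi\Big|\le C_b\,|\varphi|_b\,\delta(\log\ell).
\]
\end{lem}

\begin{proof}
Assume $|\varphi|_b=1$. Put $m_\ell=\sum_{|k|\le\ell/2}k\nu(k)$ and $\chi(z)=z^{-2}(\varphi(1+z)-\varphi(1)-z\varphi'(1)\ind{|z|\le1/2})$. Then
\[
\ell\sum_k\nu(k)\big(\varphi(1+k/\ell)-\varphi(1)\big)=\varphi'(1)m_\ell+\frac1\ell\sum_{k\ne0}k^2\nu(k)\chi(k/\ell).
\]
Near $0$, $-1$ and $\pm\infty$ respectively, $\chi$ is $O(1)$, $O(|1+z|^{-b})$ and $O(|z|^{b-2})$. Its derivative there is $O(|z|^{-1})$, $O(|1+z|^{-b-1})$ and $O(|z|^{b-3})$. Its Riemann sums are thus within $O(\ell^{-c})$ of $\int\chi=\mathcal L\varphi$. The terms with $|k|<\sqrt\ell$ contribute $O(\ell^{-1/2})$. By \eqref{eq:delta}, the right-hand side is therefore $\varphi'(1)m_\ell+\p\mathcal L\varphi+O(\delta(\log\ell))$.

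As in \cite{BCM}, we control the drift through the harmonicity of $h^\uparrow$. Extend this function to $(0,\infty)$ by $h^\uparrow(y)=2\Gamma(y+\frac12)/(\sqrt\pi\,\Gamma(y))$, and take $\varphi(t)=h^\uparrow(\ell t)/h^\uparrow(\ell)$. The left-hand side vanishes, and $|\varphi-\sqrt{\,\cdot\,}|_{1/2}=O(1/\ell)$ by Stirling's expansion. Since $\psi(\frac12)=0$, we get $m_\ell=O(\delta(\log\ell))$. Both claims follow.
\end{proof}

Taking $\varphi(t)=(\log t)^i\,h^\uparrow(\ell t)/h^\uparrow(\ell)$, we obtain for each $i\ge1$
\begin{equation}\label{eq:moments}
\E_\ell^\uparrow\big[(\log S_1-\log\ell)^i\big]=\frac\p\ell\Big(\psi^{(i)}(\tfrac12)+O(\delta(\log\ell))\Big).
\end{equation}

\begin{lem}\label{lem:walk}
Let $1\le\ell\le L$, $n\ge1$, $K\ge1$ and $t\geq0$.
\begin{enumerate}[label=(\roman*)]
\item Under both $\P_\ell$ and $\P^\uparrow_\ell$, the probability of leaving $[\ell/2,2\ell]$ within $n$ steps is at most $Cn/\ell$.
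\item $\P_\ell(T_\zeta>t)\le C\ex^{-ct}$ and $\P^\uparrow_\ell(T_{\tau(L)}>t)\le C\sqrt{L/\ell}\,\ex^{-ct}$.
\item $\P^\uparrow_\ell(S_{\tau(L)}>KL)\le CK^{-1/2}$ and $\P_\ell^\uparrow(\min_nS_n\le\ell/K)\le CK^{-1/2}$.
\item There is $\gamma>0$ such that, if $\varphi:\N\to[-1,1]$ is harmonic for $\P^\uparrow$ on $[1,L']$, then $|\varphi(y)-\varphi(1)|\le C(y/L')^\gamma$ for all $y\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Under $\P_\ell$, a jump of modulus larger than $\ell$ occurs within $n$ steps with probability $O(n/\ell)$. The truncated steps have mean $O(1)$ by Lemma \ref{lem:gen} and variance $O(\ell)$, so Kolmogorov's inequality applies. The density of $\P_\ell^\uparrow$ at the exit time is bounded unless the last jump exceeds $\ell$. That case contributes at most $Cn\sum_{k>\ell}\nu(k)\sqrt{k/\ell}\le Cn/\ell$.

(ii) From $y$ the walk is killed in one step with probability at least $c/y$. Hence $\ex^{cT_n}\ind{n<\zeta}$ is a supermartingale, which gives the first bound. For the second one, change measure at the first $n$ with $T_{n+1}>t$. On the event considered, $S_n\le L$.

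(iii) The second bound holds because $1/h^\uparrow(S_n)$ is a $\P_\ell^\uparrow$-supermartingale. For the first one we may assume $L$ large. For $y>2L$,
\[
\P_\ell^\uparrow(S_{\tau(L)}=y)=\E^\uparrow_\ell\sum_{n<\tau(L)}\nu(y-S_n)\frac{h^\uparrow(y)}{h^\uparrow(S_n)}\asymp y^{-3/2}\,\E^\uparrow_\ell\sum_{n<\tau(L)}\frac1{h^\uparrow(S_n)} .
\]
Thus $\P_\ell^\uparrow(S_{\tau(L)}>KL)\le CK^{-1/2}\,\P_\ell^\uparrow(2L<S_{\tau(L)}\le3L)$ for $K\ge2$. This proves the claim, and also shows that $S_{\tau(L)}\le3L$ with probability at least $c$.

(iv) Let $L$ be large. From $(L,3L]$, by (i), the chain stays in $[L/2,6L]$ for $cL$ steps with probability at least $1/2$. At each such step it jumps to any given point of $(7L,8L]$ with probability at least $cL^{-2}$. So, from any starting point in $[1,L]$, the law of $S_{\tau(6L)}$ dominates a fixed multiple of the uniform law on $(7L,8L]$. The exit positions $Y,Y'$ from two such starting points can therefore be coupled so that $\P(Y=Y')\ge c$. By (iii), if $\gamma$ is small enough, then $\E[(Y\vee Y')^\gamma;Y\ne Y']\le L^\gamma$.

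Let $\mathrm{osc}(L)$ be the oscillation of $\varphi$ on $[1,L]$. When $6L\le L'$, the values of $\varphi$ at the two starting points differ by at most $\E[\mathrm{osc}(Y\vee Y');Y\ne Y']$. The bound $\mathrm{osc}(L)\le2(6L/L')^\gamma$ is trivial when $6L>L'$. It follows for all large integers $L$ by downward induction, which suffices.
\end{proof}

\subsection{Replacing heights by the clock}

For a cell $x$, let $\Lambda(x)$ be the sum of $v(\text{size})$ over its strict ancestors. Along the spine, put $\tau_0=0$ and $\tau_j=\inf\{n:P_n>\ex^j\}$ for $j\ge1$. Let $\F_j=\sigma(P_{n\wedge\tau_j};n\ge0)$. Lemma \ref{lem:walk}(ii) gives
\begin{equation}\label{eq:steps}
\E[\tau_j-\tau_{j-1}\mid\F_{j-1}]\le C\ex^j .
\end{equation}

\begin{prop}\label{prop:clock}
Almost surely, for all large $r$, we have $|H(x)-\Lambda(x)|\le r^{2/3}$ for every inner cell $x$ which lies on the spine up to time $\tau_{\lfloor5\sqrt r\rfloor}$, or in a hole cut off before that time.
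\end{prop}

This relies on the following estimate.

\begin{lem}\label{lem:clock}
For every $t\ge4$ and every initial state of size $\ell$,
\[
\P_\ell\Big(\sup_{n<\zeta}|H_n-H_0-\Lambda_n|>Ct\log t\Big)\le C\sqrt\ell\,\ex^{-ct}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:clock}]
Let $j=\lfloor5\sqrt r\rfloor$ and $t=r^{3/5}$. By Lemma \ref{lem:walk}(iii), almost surely $P_{\tau_j}\le\ex^{2j}$ for all large $j$. Change measure at the first time when the discrepancy in Lemma \ref{lem:clock} exceeds $Ct\log t$. The probability that this time occurs on the spine at a size at most $\ex^{2j}$ is $O(\ex^{j-ct})$.

By \eqref{eq:steps}, on average $O(\ex^j)$ holes are cut off before $\tau_j$, each of size at most $\ex^j$. Apply \eqref{eq:many} to the first cell on each ancestral line where the discrepancy, measured from the root of the hole, exceeds $Ct\log t$. A given hole contains such a cell with probability $O(\ex^{5j/2-ct})$. The resulting bounds are summable in $r$, and $t\log t=o(r^{2/3})$.
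\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clock}]
Let $\eta=1/t$. Consider one step, from a state of size $y\le\ex^t$ to size $y+k$. Put $\vartheta=U/(2y)$ and $z=k/y$, and call the step \emph{small} if $|z|\le\eta$. Let
\[
Z=\frac{(1-\vartheta)z}{1+z}\ \text{ in cases (a) and (c)},\qquad Z=\frac{(1-\vartheta)z-z}{1+z}\ \text{ in case (b)}.
\]
Before the possible reset, the new proportion $\vartheta'=U'/(2y+2k)$ is the projection on $[0,1]$ of $\vartheta+Z+e$. Here $e=1/(2y+2k)$ in cases (a) and (c), and $e=0$ in case (b). For a small step, $|Z|\le2\eta$ and $e\le1/y$. For any other step, $|\vartheta'-\vartheta|\le3(|z|\wedge1)$. From \eqref{eq:tail} and the first claim of Lemma \ref{lem:gen},
\begin{gather*}
\E[Z;\text{small}]=v(y)+O(y^{-1}\log t),\qquad \E[Z^2;\text{small}]\le C\eta/y,\\
\E[|z|\wedge1;\text{not small}]\le Cy^{-1}\log t,\qquad\E[z^2\wedge1]\le C/y .
\end{gather*}

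We use two interpolations of the height. Define $\varphi$ on $\R$ by $\varphi(0)=0$ and $\varphi'(x)=\min(x_+/\eta,1)/(1-\eta/2)$. Then $\varphi(1)=1$, so $Y^+=H+\varphi(\vartheta)$ is unaffected by resets. The projection on $[0,1]$ does not increase $\varphi$. Hence
\[
\Delta Y^+\le Z^+:=\big(\varphi'(\vartheta)Z+Z^2/\eta+2/y\big)\ind{|z|\le\eta}+6(|z|\wedge1)\ind{|z|>\eta}.
\]
Next, $Y^-=H+(1-2\eta)\vartheta$ gains $2\eta$ at each reset. Considering separately the cases $\vartheta'=1$ and $\vartheta'<1$, we find
\[
\Delta Y^-\ge Z^-:=(1-2\eta)Z\ind{|z|\le\eta}-3(|z|\wedge1)\ind{|z|>\eta}.
\]
The variables $Z^\pm$ make sense also when the step kills the walk, and $|Z^\pm|\le C(|z|\wedge1)+C/y$. Since $0\le\varphi'\le1+\eta$ and $\eta v(y)\le C/y$, the moment bounds give
\[
\E[\exp(\pm Z^\pm)]\le\exp\big(\pm v(y)+Cy^{-1}\log t\big).
\]
Therefore the two processes $\exp(\pm(Y_n^\pm-Y_0^\pm-\Lambda_n)-CT_n\log t)\ind{n<\zeta}$ are supermartingales up to time $\tau(\ex^t)$. Each exceeds $\ex^t$ by that time with probability at most $\ex^{-t}$. We conclude using $|Y^\pm-H|\le1$, Lemma \ref{lem:walk}(ii), and the bound $\P_\ell(\tau(\ex^t)<\zeta)\le h^\uparrow(\ell)/h^\uparrow(\ex^t)$.
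\end{proof}

\section{Volume close to the boundary of a finite map}

In this section we consider the tree issued from a finite hole, with the clock started at its root. For $\lambda\ge0$ put
\[
f_\lambda(\ell)=\E_\ell\big[\ex^{-\lambda\Lambda_\zeta};S_\zeta=0\big],
\]
so that $f_\lambda(0)=1$, and $f_\lambda(\ell)=0$ for $\ell<0$. The function $v$ is bounded and $w(y)\asymp\nu(-y)$ for $y\geq1$. So \eqref{eq:many} gives, for a hole of size $\ell$ and bounded $\lambda$,
\begin{equation}\label{eq:first}
\E\sum_{x\text{ leaf}}\ex^{-\lambda\Lambda(x)}=\frac{w(0)f_\lambda(\ell)}{w(\ell)}
\qquad\text{and}\qquad
\E\sum_{x\text{ inner}}\ex^{-\lambda\Lambda(x)}\le C\,\frac{f_\lambda(\ell)}{w(\ell)} .
\end{equation}
For $j\ge1$ and $h\in\R$ we accordingly define
\[
F_j(\lambda)=2j+\log f_\lambda(\ex^j),\qquad Q(j,h)=\min_{0\le\lambda\le20/j}\big(F_j(\lambda)+\lambda h\big).
\]
The number $20$ is just a large enough constant. Let $s:[0,\infty)\to[1/2,1)$ be the inverse of $\psi$; it is smooth, increasing and strictly concave. The continuous counterpart of $F_j$ is
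\[
F(x,\lambda)=\int_0^x\big(2-s(\lambda u/2)\big)\,\d u=xF(1,\lambda x),
\]
which is strictly convex in $\lambda$. We say that $(j,h)$ is \emph{regular} if $\lambda\mapsto F(j,\lambda)+\lambda h$ has its minimum in $[2/j,18/j]$. Finally, let $I_u=\Z\cap(\ex^u/2,\ex^u]$.

\begin{prop}\label{prop:finite}
\begin{enumerate}[label=(\roman*)]
\item Uniformly in $\lambda\le20/j$, we have $F_j(\lambda)=F(j,\lambda)+o(j)$. Under \eqref{eq:R} the error is $o(\sqrt j)$.
\item Fix $\varepsilon>0$, let $j$ be large and let $(j,h)$ be regular. With probability at least $\ex^{-\varepsilon\sqrt j}$, a hole whose size is uniform in $I_j$ contains at least $\exp(Q(j,h)-\varepsilon\sqrt j)$ leaves with $\Lambda\le h$.
\item With probability at least $c/j$, such a hole contains at least $c\,\ex^{3j/2}$ leaves.
\end{enumerate}
\end{prop}

Note that (ii) has precision $o(\sqrt j)$ even when (i) only determines $Q$ up to $o(j)$.

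\subsection{The Laplace transform of the clock}

Here $A$ is an arbitrary constant, on which all other constants may depend, and we write $f=f_\lambda$. We begin with a Harnack inequality, in the spirit of \cite{BL}.

\begin{lem}\label{lem:harnack}
If $\ell\ge1$ and $\lambda(1+\log\ell)\le A$, then $f(\ell)\asymp\bar f(\ell):=\sum_{y\ge0}\ell(\ell+y)^{-2}f(y)$. Consequently, for $1\le y\le\ell$,
\begin{equation}\label{eq:doubling}
c\,\frac y\ell f(\ell)\le f(y)\le C\,\frac\ell yf(\ell)\qquad\text{and}\qquad\sum_{k=0}^\ell f(k)\le C\ell f(\ell).
\end{equation}
\end{lem}

\begin{proof}
The function $\ell\bar f(\ell)$ increases and $\bar f(\ell)/\ell$ decreases, so \eqref{eq:doubling} follows from the first claim. That claim is clear for bounded $\ell$. Fix a small $\eta>0$, let $n=\lfloor\eta\ell\rfloor$, and let $\tau$ be the exit time from $[\ell/2,2\ell]$.

For the upper bound, start from $f(\ell)\le\E_\ell[f(S_{n\wedge\tau})]$. Gnedenko's local limit theorem gives $\P_\ell(S_n=y)\le C/n$, so the event $\{\tau>n\}$ contributes at most $C_\eta\bar f(\ell)$. An exit by a jump to the complement of $[\ell/4,4\ell]$ contributes at most $C\bar f(\ell)$, by \eqref{eq:tail}. By Lemma \ref{lem:walk}(i), the remaining case contributes at most $C\eta\max_{[\ell/4,4\ell]}f$. Thus, for $\eta$ small enough, $K_i=\max_{\ell\le4^i}f(\ell)/\bar f(\ell)$ satisfies $K_i\le C_\eta+K_{i+1}/8$. Since $f\le1$ and $\bar f(\ell)\ge1/\ell$, we also have $K_i\le4^i$. By iteration, $K_i$ is bounded.

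For the lower bound, we have $\P_\ell(\tau>n)\ge1/2$ and $\lambda\Lambda_{n\wedge\tau}\le C$. Summing over the time of the exit jump gives
\[
f(\ell)\ge c\ell\sum_{y\notin[\ell/2,3\ell]}(\ell+y)^{-2}f(y),
\]
the sum being over $y\geq0$. At any $\ell'\in[7\ell,8\ell]$ this inequality gives $f(\ell')\ge c\ell^{-1}\sum_{y\le3\ell}f(y)$. Inserting this in the display recovers the missing terms.
\end{proof}

\begin{lem}\label{lem:laplace}
Let $L$ be a large integer with $\lambda(1+\log L)\le A$.
\begin{enumerate}[label=(\roman*)]
\item For all $\ell>L$ we have $f(\ell)\le Cf(L)$. For all $\ell>8L$,
\[
\frac{f(\ell)}{f(L)}\asymp L\,\E_\ell\sum_{n<\zeta(L)}S_n^{-2}\,\ex^{-\lambda\Lambda_{n+1}}.
\]
\item If $\ell\ge L$ and $\lambda(1+\log\ell)\le A$, then
\[
\log\frac{f(\ell)}{f(L)}=-\int_{\log L}^{\log\ell}s(\lambda u/2)\,\d u+O\Big(1+\delta(\log L)\log\frac\ell L\Big).
\]
\end{enumerate}
\end{lem}

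\begin{proof}
(i) Put $E(\ell,L)=\E_\ell[\ex^{-\lambda\Lambda_{\zeta(L)}};S_{\zeta(L)}\ge0]$. Uniformly in $0\le y<L/2$,
\begin{equation}\label{eq:flat}
\E_\ell\big[\ex^{-\lambda\Lambda_{\zeta(L)}};S_{\zeta(L)}=y\big]\asymp\E_\ell\sum_{n<\zeta(L)}S_n^{-2}\,\ex^{-\lambda\Lambda_{n+1}}.
\end{equation}
Suppose that $g\ge0$ vanishes on negative integers, that $g\asymp g(L)$ on $[L/2,L]$, and that $\sum_{y<L/2}g(y)\asymp Lg(L)$. Then \eqref{eq:flat} implies
\begin{equation}\label{eq:entrance}
\E_\ell\big[\ex^{-\lambda\Lambda_{\zeta(L)}}g(S_{\zeta(L)})\big]\asymp g(L)E(\ell,L).
\end{equation}
By \eqref{eq:doubling} this applies to $g=f$. The Markov property then gives $f(\ell)/f(L)\asymp E(\ell,L)\le1$.

By \eqref{eq:flat}, the right-hand side in (i) is comparable to the part $E'$ of $E(\ell,L)$ coming from $S_{\zeta(L)}<L/2$. It remains to show that $E'\ge cE(\ell,8L)$. Stop the walk at $\zeta(8L)$. By \eqref{eq:flat} with $8L$ in place of $L$, the contribution of $[0,4L)$ to $E(\ell,8L)$ is comparable to that of $[0,L/2)$, which is at most $E'$. From a point of $[4L,8L]$, with probability at least $c$, the walk leaves $[2L,16L]$ within $L$ steps by a jump into $[0,L/2)$. Meanwhile $\lambda\Lambda$ increases by $O(1)$. So this contribution is also at most $CE'$.

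(ii) Let $\delta=\delta(\log L)$ and $\eta=C_1\delta$, where $C_1$ is a large constant. As $L$ is large, $\eta$ is small. Define
\[
s^\pm(u)=s\big(\min(\lambda u_+,2A)/2\big)\pm\eta,\qquad g^\pm(y)=\exp\Big(-\int_0^{\log y}s^\pm(u)\,\d u\Big)\quad(y>0),
\]
with $g^\pm(0)=1$ and $g^\pm=0$ on $(-\infty,0)$. The functions $s^\pm$ take values in $[1/4,b]$ for some $b=b(A)<1$. Their Lipschitz constant is $O(\lambda)=O(\delta)$. Hence, for fixed $b'\in(b,1)$, the function $t\mapsto g^\pm(yt)/g^\pm(y)$ is within $O(\delta)$ of $t^{-s^\pm(\log y)}$ in the norm $|\cdot|_{b'}$. For $y>L$, Lemma \ref{lem:gen} yields
\[
\frac{\E_y[g^\pm(S_1)]}{g^\pm(y)}=1+\frac\p y\Big(\psi\big(s^\pm(\log y)\big)+O(\delta)\Big);
\]
the jump to $0$ adds only $O(y^{b-2})$. On the other hand $\lambda v(y)=\frac\p y\cdot\frac{\lambda\log y}2\,(1+O(\delta))$ by \eqref{eq:delta}.

Since $\psi'\ge c$ on $[1/4,1)$, we can choose $C_1$ so that $\ex^{-\lambda\Lambda_n}g^-(S_n)$ is a supermartingale up to $\zeta(L)$, and $\ex^{-\lambda\Lambda_n}g^+(S_n)$ is a submartingale up to $\zeta(L)\wedge\tau(16\ell)$. Note that $g^+\le g^+(\ell)/2$ beyond $16\ell$. Optional stopping and \eqref{eq:entrance} give
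\[
c\,g^+(\ell)/g^+(L)\le E(\ell,L)\le C\,g^-(\ell)/g^-(L),
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}(i)]
Apply Lemma \ref{lem:laplace}(ii) between the consecutive scales $\exp(2^{-k}x)$, down to a bounded scale, where $f\asymp1$. For $x\geq2$ and $\lambda x\le20$ we get
\begin{equation}\label{eq:global}
\log f_\lambda(\ex^x)=-\int_0^xs(\lambda u/2)\,\d u+O\Big(\log x+\int_0^x\delta(u)\,\d u\Big).
\end{equation}
The error is $o(x)$ in general, and $o(\sqrt x)$ under \eqref{eq:R}.
\end{proof}

\subsection{Lower deviations of the clock}

We write $\P_I$ when $S_0$ is uniform in the set $I$.

\begin{lem}\label{lem:LD}
Uniformly over regular pairs $(j,h)$, as $j\to\infty$,
\[
\P_{I_j}(S_\zeta=0,\ \Lambda_\zeta\le h)\ge\exp\big(Q(j,h)-2j-o(\sqrt j)\big).
\]
\end{lem}

The idea is to cut the descent into slightly fewer than $\sqrt j$ pieces. Making the pieces independent costs a constant factor for each of them. They are short enough for first-order estimates to suffice within each piece.

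\begin{proof}
Fix $K$ large and $\eta$ small. The constants $c,C,C_1$ below do not depend on them. Let $n=\lfloor\sqrt j/K\rfloor$, $D=j/n$ and $u_i=j-iD$. Put $J_i=I_{u_i}$ for $0\le i<n$, and $J_n=\{0\}$. With $\zeta_i=\zeta(\max J_i)$, define for $1\le i\le n$ the measure
\[
\mu_i(\d t)=|J_i|\ \E_{J_{i-1}}\sum_{m<\zeta_i}S_m^{-2}\,\ind{\Lambda_{m+1}\in\d t}.
\]
We have $\nu(y-z)\ge cz^{-2}$ whenever $0\le y<z$. So under $\P_{J_{i-1}}$, the law of $(S_{\zeta_i},\Lambda_{\zeta_i})$ dominates $c$ times the product of the uniform law on $J_i$ and of $\mu_i$. By the Markov property,
\begin{equation}\label{eq:glue}
\P_{I_j}(S_\zeta=0,\ \Lambda_\zeta\le h)\ge c^n\,(\mu_1*\dots*\mu_n)([0,h]).
\end{equation}
For $\lambda\le20/j$, the Laplace transform of $\mu_i$ satisfies
\begin{equation}\label{eq:muhat}
\hat\mu_i(\lambda)\asymp f_\lambda(\ex^{u_{i-1}})/f_\lambda(\ex^{u_i}).
\end{equation}
For $i<n$ this follows from Lemma \ref{lem:laplace}(i) and \eqref{eq:doubling}. For $i=n$ it follows from $\nu(-z)\asymp z^{-2}$, \eqref{eq:doubling} and $f_\lambda(1)\asymp1$. By Lemma \ref{lem:laplace}(ii), or \eqref{eq:global} when $i=n$, we deduce that uniformly in $i$ and $\lambda$,
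\begin{equation}\label{eq:piece}
\log\hat\mu_i(\lambda)=-\int_{u_i}^{u_{i-1}}s(\lambda u/2)\,\d u+o(D).
\end{equation}

We shall use the following fact, in which $C_1$ is an absolute constant. If $n$ independent variables each take values in an interval of length $2b$, then their sum is within $C_1b$ of its mean with probability at least $c/\sqrt n$. Indeed, let $\Sigma\le b\sqrt n$ be the standard deviation of the sum. If $\Sigma\le C_1b/2$, use Chebyshev's inequality. Otherwise the Gaussian mass of the window is at least $cC_1b/\Sigma$. For $C_1$ large, this is more than twice the Berry--Esseen error, which is $O(b/\Sigma)$.

Set $b=\eta jD$ and $h'=h-(C_1+1)b$. Let $\lambda$ minimise $\sum_i\log\hat\mu_i(\lambda)+\lambda h'$ on $[0,20/j]$. By \eqref{eq:piece}, regularity and the strict convexity of $F$, we have $\lambda\in[1/j,19/j]$ for large $j$. Let $Y_1,\dots,Y_n$ be independent, with laws $\ex^{-\lambda t}\mu_i(\d t)/\hat\mu_i(\lambda)$. As the minimum is interior, $\sum_i\E Y_i=h'$ exactly.

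Put $h_i=\int_{u_i}^{u_{i-1}}\frac u2s'(\lambda u/2)\,\d u$. For fixed $\gamma\in(0,1)$, \eqref{eq:piece} at $\lambda\mp\gamma/j$ and Taylor's formula give
\[
\log\E\exp\big(\pm\gamma(Y_i-h_i)/j\big)\le C\gamma^2D+o(D).
\]
Taking $\gamma=\eta/(4C)$, we get $\P(|Y_i-h_i|>tjD)\le2\ex^{-\gamma tD/2}$ for all $t\ge\eta$, once $j$ is large. Recall that $D\ge\sqrt j$. So the event that $|Y_i-h_i|\le b$ for all $i$ has probability $1-o(1)$. Conditioning on it preserves independence and changes the mean of the sum by $o(1)$. The fact above now shows that
\[
\P\Big(h-2(C_1+1)b\le\sum_iY_i\le h\Big)\ge c/\sqrt n .
\]
Undoing the tilt and using \eqref{eq:muhat}, we see that the right-hand side of \eqref{eq:glue} is at least
\[
\ex^{-Cn}f_\lambda(\ex^j)\,\ex^{\lambda h-C\lambda b}\ge\exp\big(Q(j,h)-2j-C\sqrt j/K-C\eta K\sqrt j\big).
\]
It remains to take $\eta=K^{-2}$ and $K$ arbitrarily large.
\end{proof}

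\subsection{A second moment bound}

\begin{proof}[Proof of Proposition \ref{prop:finite}(ii) and (iii)]
Let $\lambda\le20/j$, $h\geq0$, and let $L\in[\ex^j,\ex^{2j}]$ be an integer. Let $N$ be the number of leaves with $\Lambda\le h$ all of whose ancestors have size at most $L$. By \eqref{eq:many}, the Markov property at $\tau(L)$ and Lemma \ref{lem:laplace}(i),
\begin{equation}\label{eq:EN}
\E N\ge c\,\ex^{2j}\Big(\P_{I_j}(S_\zeta=0,\ \Lambda_\zeta\le h)-C\ex^{\lambda h}f_\lambda(L)\Big).
\end{equation}
Put $Z=\ex^{\lambda h}L^2f_\lambda(L)\geq c$. By \eqref{eq:first} and \eqref{eq:doubling}, on average at most $C(k+1)Z/L$ of the leaves counted by $N$ descend from a given cell of size $k\le L$. The mean number of pairs of such leaves whose last common ancestor is a given cell of size $y\le L$ is therefore at most
\[
\frac{CZ^2}{L^2}\sum_{k=0}^{y-1}\frac{w(k)w(y-1-k)}{w(y)}(k+1)(y-k)\le\frac{CZ^2}{L^2}\,y\log L .
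\]
By \eqref{eq:many} and Lemma \ref{lem:walk}(ii), the sum of the sizes of all the cells has mean at most $C\ex^{2j}\,\E_{I_j}[T_\zeta]\le CL^2$. Hence $\E[N^2]\le CZ^2j$.

For (ii), let $\lambda$ attain the minimum in $Q(j,h)$, and let $L=\lfloor\exp(j+\varepsilon\sqrt j)\rfloor$. Since $s\ge1/2$, Lemma \ref{lem:laplace}(ii) gives $f_\lambda(L)\le\ex^{-\varepsilon\sqrt j/4}f_\lambda(\ex^j)$ for large $j$. By Lemma \ref{lem:LD}, the second term in \eqref{eq:EN} is then negligible, and $\E N\ge\exp(Q(j,h)-o(\sqrt j))$. Moreover $Z\le\exp(Q(j,h)+2\varepsilon\sqrt j)$. The Paley--Zygmund inequality yields $\P(N\ge\E N/2)\ge\ex^{-5\varepsilon\sqrt j}$, and $\varepsilon$ is arbitrary.

For (iii), take $\lambda=0$ and drop the constraint on $\Lambda$. Recall that $f_0(\ell)=h^\downarrow(\ell)\asymp\ell^{-1/2}$. If $L=\lfloor K\ex^j\rfloor$ for a large constant $K$, then $\E N\ge c\,\ex^{3j/2}$ and $Z\le C\ex^{3j/2}$. We conclude in the same way.
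\end{proof}

\section{Graph distance}

We now prove Theorems \ref{thm:A} and \ref{thm:B} in a stronger form, which also covers the perimeter $2P_{\theta_r}$ of the hull. Given a random sequence $(Y_r)$ and constants $\kappa,t>0$, we write $Y_r\approx\kappa X_{tr}$ if almost surely, for every $\eta>0$ and all large $r$,
\[
Y_r\in\big\{\kappa'X_{t'r}+e:\ |\kappa'-\kappa|\le\eta,\ |t'-t|\le\eta,\ t'>0,\ |e|\le\eta r^{1/4}\big\}.
\]
This set is an interval. A sequence lying between two sequences with this property thus has it too.

\begin{thm}[Strong approximation]\label{thm:strong}
There exist deterministic sequences $a_r\sim c_\star\sqrt r$ and $b_r\sim\pi\sqrt{2r}$, and a coupling of $\Map_\infty$ with the process $X$, such that
\[
\log P_{\theta_r}-b_r\approx\sigma X_r,\qquad
\log\|\hBall_r\|-\tfrac32b_r\approx\tfrac32\sigma X_r,\qquad
\log\|\Ball_r\|-a_r\approx\omega\sigma X_{\rho r}.
\]
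Under \eqref{eq:R}, $a_r=c_\star\sqrt r+o(r^{1/4})$ and $b_r=\pi\sqrt{2r}+o(r^{1/4})$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The process $(r^{-1/4}X_{rt})_{t>0}$ has the law of $X$, which is continuous. This gives Theorem \ref{thm:B}(i). Strassen's functional law of the iterated logarithm for $\beta$ shows that, almost surely,
\[
\limsup_{r\to\infty}\frac{\pm X_r}{r^{1/4}\sqrt{2\log\log r}}=1,\qquad
\lim_{\eta\downarrow0}\limsup_{r\to\infty}\sup_{|t-1|\le\eta}\frac{|X_{tr}-X_r|}{r^{1/4}\sqrt{\log\log r}}=0 .
\]
This gives Theorem \ref{thm:B}(ii), and hence the limits in Theorem \ref{thm:A}. Part (iii) is immediate. The inequality $c_\star<3\pi/\sqrt2$ is checked in Section \ref{sec:balls}.
\end{proof}

\subsection{The clock along the spine}

Let $R_j=\sum_{n<\tau_j}v(P_n)$ and $\Phi(j)=\E R_j$. Put $\alpha_j=\sup_{u\le j+1}(1+u)\delta(u)$. Then $\alpha_j=o(j)$, and $\alpha_j=o(\sqrt j)$ under \eqref{eq:R}.

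\begin{prop}\label{prop:spine}
For $0\le i\le j$,
\begin{equation}\label{eq:Phi}
\Phi(j)-\Phi(i)=\frac{j^2-i^2}{2\pi^2}+O\big(j+(j-i)\alpha_j\big).
\end{equation}
On an extension of the probability space there are a standard Brownian motion $B$ and random times $t_j$ such that, almost surely,
\[
R_j=\Phi(j)-B(t_j)+o(j^{3/2})\qquad\text{and}\qquad t_j\sim\frac{4j^3}{3\pi^4}.
\]
\end{prop}

\begin{proof}
Let $O_j=\log P_{\tau_j}-j\ge0$. By Lemma \ref{lem:walk}(iii), the $O_j$ have uniformly exponential tails, so $O_j=O(\log j)$ almost surely. If $O_j>1$, then $\tau_{j+1}=\tau_j$. If $O_j\le1$, then by Lemma \ref{lem:walk}(ii) and (iii), both $O_{j+1}$ and $\sum_{\tau_j\le n<\tau_{j+1}}1/P_n$ have uniformly exponential tails given $\F_j$.

Define
\[
d(\ell)=\frac1{2\pi^2}\,\E_\ell^\uparrow\big[\log^2S_1-\log^2\ell\big]-v(\ell),\qquad D_j=\sum_{n<\tau_j}d(P_n).
\]
By \eqref{eq:moments} and \eqref{eq:delta}, $|d(\ell)|\le C\alpha_j/\ell$ for $\ell\le\ex^{j+1}$. The tail bounds above justify optional stopping, and show that
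\[
M_j=\frac{(j+O_j)^2}{2\pi^2}-R_j-D_j
\]
is a centred $(\F_j)$-martingale with $\E[(\Delta M_j)^4\mid\F_j]=O(j^4)$. Taking expectations gives \eqref{eq:Phi}.

Let us compute its variance. By \eqref{eq:moments}, at a point $\ell=\ex^u$ the one-step variance of $\log^2P_n/(2\pi^2)$ is $(2/\pi^2+o(1))\p u^2/\ell$. The one-step drift of $\log^3P_n$ is $(3\pi^2/2+o(1))\p u^2/\ell$. Summing over $\tau_j\le n<\tau_{j+1}$, we get
\[
\E[(\Delta M_j)^2\mid\F_j]=\frac4{3\pi^4}\,\E\big[\log^3P_{\tau_{j+1}}-\log^3P_{\tau_j}\mid\F_j\big]+o(j^2),
\]
with a deterministic bound on the error. The increments of $\log^3P_{\tau_j}$ are $O(j^2)$ in $L^2$. The strong law for martingales thus gives, almost surely,
\begin{equation}\label{eq:bracket}
\sum_{i<j}\E[(\Delta M_i)^2\mid\F_i]\sim\frac{4j^3}{3\pi^4}.
\end{equation}

The term $D_j$ need not be $o(j^{3/2})$, but its fluctuations are small. We show this by Gordin's method \cite{Gor}. Let $\varphi_i(y)$ be the mean of $\Delta D_i$ when $P_0=y$. This function is $O(\alpha_i)$ uniformly in $y$, and for $i\geq1$ it is harmonic for $\P^\uparrow$ on $[1,\ex^i]$. Put
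\[
\chi_j=\sum_{i\ge j}\big(\varphi_i(P_{\tau_j})-\varphi_i(1)\big)=\sum_{i\ge j}\big(\E[\Delta D_i\mid\F_j]-\E[\Delta D_i]\big).
\]
By Lemma \ref{lem:walk}(iv),
\[
|\chi_j|\le C\sum_{i\ge j}\alpha_i\min\big(1,\ex^{\gamma(j+O_j-i)}\big)\le o(j)\,(1+O_j)^2 .
\]
The process $M'_j=D_j-\E D_j+\chi_j$ is a centred martingale. Its increment $\Delta M'_j$ vanishes when $O_j>1$. Hence $\E[(\Delta M'_j)^4\mid\F_j]=o(j^4)$, again with a deterministic bound. It follows that $\widetilde M=M+M'$ satisfies \eqref{eq:bracket} and $\E[(\Delta\widetilde M_j)^4]=O(j^4)$. Moreover, almost surely,
\[
R_j=\Phi(j)-\widetilde M_j+O(j\log^2j).
\]

By the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}, we can write $\widetilde M_j=B(t_j)$. Here the variables $\Delta t_j-(\Delta\widetilde M_j)^2$ are martingale differences, and $\E[(\Delta t_j)^2]\le C\,\E[(\Delta\widetilde M_j)^4]$. Two more applications of the strong law give $t_j\sim\sum_{i<j}(\Delta\widetilde M_i)^2\sim4j^3/(3\pi^4)$.
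\end{proof}

The process in Theorem \ref{thm:strong} is defined by
\begin{equation}\label{eq:X}
\sigma X_t=\frac{\pi^2}x\,B\Big(\frac{4x^3}{3\pi^4}\Big),\qquad\text{where}\qquad x=\pi\sqrt{2t}.
\end{equation}
By Brownian scaling it has the required law. We also need to know that the spine cuts off many holes.

\begin{lem}\label{lem:holes}
Fix $\varepsilon>0$ and let $k_j=\lceil\varepsilon\sqrt j\rceil$. For each large $j$, consider at most $j^2$ properties of a tree of sizes. Assume that each holds with probability at least $\ex^{-\varepsilon\sqrt j}$ for a hole whose size is uniform in $I_j$. Then almost surely, for all large $j$, each of them is satisfied by some hole cut off before $\tau_{j+4k_j}$.
\end{lem}

\begin{proof}
Write $k=k_j$. By Lemma \ref{lem:walk}(i) and (iii), the following holds with probability $1-O(\ex^{-k/2})$: we have $P_{\tau_{j+3k}}\le\ex^{j+4k}/2$, and $P$ stays within a factor $2$ of this value during the next $\lceil\ex^{j+2k}\rceil$ steps. These steps then start from sizes at least $4\ex^j$ and take place before $\tau_{j+4k}$.

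For every $y\in I_j$, a step from a size at least $4\ex^j$ cuts off a hole of size $y$ with conditional probability at least $c\,\ex^{-2j}$. So it produces a given property with conditional probability at least $c\,\ex^{-j-k}$. The total probability of failure is at most $C\ex^{-k/2}+j^2\exp(-c\,\ex^k)$, which is summable in $j$.
\end{proof}

\subsection{Hulls}

\begin{proof}[Proof of Theorem \ref{thm:strong} for hulls]
By Lemma \ref{lem:walk}(iii), almost surely for all large $j$,
\[
\max_{n\le\tau_j}P_n\le j^3\ex^j\qquad\text{and}\qquad\min_{n\ge\tau_j}P_n\ge j^{-3}\ex^j .
\]
By \eqref{eq:first}, a step from size $\ell$ increases $V$ on average by at most $\sum_{k<\ell}h^\downarrow(k)\le C\sqrt\ell$. With \eqref{eq:steps} this gives $\E V_{\tau_j}\le C\ex^{3j/2}$, so $V_{\tau_j}\le j^2\ex^{3j/2}$ eventually. Proposition \ref{prop:finite}(iii) and Lemma \ref{lem:holes} provide a matching lower bound. Altogether, $\log V_{\tau_j}=\frac32j+o(\sqrt j)$ almost surely.

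Let $r^\pm=r\pm2r^{2/3}$ and $J^\pm=\min\{j:R_j\ge r^\pm\}$. By Proposition \ref{prop:spine}, $J^\pm\sim\pi\sqrt{2r}$. Since $\pi\sqrt2<5$, Proposition \ref{prop:clock} shows that eventually
\begin{equation}\label{eq:theta}
\tau_{J^--1}\le\theta_r\le\theta_{r+1}\le\tau_{J^+}\le\tau_{\lfloor5\sqrt r\rfloor}.
\end{equation}
Define $b_r=\min\{j:\Phi(j)\ge r\}$. By \eqref{eq:Phi} it has the announced asymptotics, and $\Phi(b_r)=r+O(\sqrt r)$. In view of \eqref{eq:geom} and \eqref{eq:theta}, it suffices to prove that $J-b_r\approx\sigma X_r$ for $J=J^\pm$.

The variables $\Delta R_j/j$ have uniformly exponential tails, so $R_J=r+o(r^{3/4})$ almost surely. Proposition \ref{prop:spine} then gives
\[
B(t_J)+o(r^{3/4})=\Phi(J)-\Phi(b_r)=(1+o(1))\frac{b_r}{\pi^2}(J-b_r)+O(\sqrt r).
\]
We conclude by \eqref{eq:X}.
\end{proof}

\begin{rem}\label{rem:sharp}
The construction of \cite[Section 2.2]{LGM} turns any non-negative sequence $q_k^\circ\sim k^{-2}$ into an admissible critical sequence with $\nu(k)$ proportional to $q^\circ_{k+1}$ for $k\ge0$. So we may have $k^2\nu(k)=\p(1+(1+o(1))(\log k)^{-1/2})$. By \eqref{eq:WH} the same expansion holds for $\nu(-k)$. Write $u=\log\ell$. The proof of Lemma \ref{lem:gen} then gives \eqref{eq:moments} with $\p(1+u^{-1/2})$ in place of $\p$, and with error $o(u^{-1/2})$. Also $2\ell v(\ell)=\p(u+2\sqrt u+o(\sqrt u))$.

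Hence $d(\ell)\sim-\p\sqrt u/(2\ell)$, which is asymptotically $-2/(3\pi^2)$ times the drift of $\log^{3/2}P_n$. It follows that $\E D_j\sim-2j^{3/2}/(3\pi^2)$, and
\[
b_r=\pi\sqrt{2r}-\big(\tfrac23+o(1)\big)\big(\pi\sqrt{2r}\big)^{1/2}.
\]
This shift is of order $r^{1/4}$, so the $o$ in \eqref{eq:R} cannot be weakened to $O$.
\end{rem}

\subsection{Balls}\label{sec:balls}

We first solve the optimisation problem described in the introduction. For $x,\lambda>0$ let
\[
G(x,\lambda)=F(x,\lambda)+\lambda\Big(1-\frac{x^2}{2\pi^2}\Big).
\]
This function is strictly concave in $x$ and strictly convex in $\lambda$. Put $x_\star=\pi\sqrt{2\rho}$ and $\lambda_\star=c_\star/2$. The definitions of $\rho$, $\omega$ and $c_\star$ amount to
\[
\lambda_\star x_\star=\pi^2\omega,\qquad s(\lambda_\star x_\star/2)=2-\omega,\qquad\int_{1/2}^{2-\omega}\psi(t)\,\d t=\frac{c_\star^2-2\pi^2\omega^2}{8}=\frac{\lambda_\star^2(1-\rho)}2 .
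\]
With the substitution $t=s(\lambda_\star u/2)$, we find that at the point $(x_\star,\lambda_\star)$,
\[
\partial_xF=\omega,\qquad\partial_\lambda F=-(1-\rho),\qquad F=\omega x_\star+\lambda_\star(1-\rho)=\lambda_\star(1+\rho).
\]
So $(x_\star,\lambda_\star)$ is the saddle point of $G$, and $G(x_\star,\lambda_\star)=c_\star$. By convexity of $\psi$, the integral above is at most $(\frac32-\omega)\pi^2\omega/4$. Therefore $c_\star^2\le3\pi^2\omega<9\pi^2/2$. We also note that $x_\star<5$, $5\lambda_\star<20$ and $2<\lambda_\star x_\star<18$.

\begin{proof}[Proof of Theorem \ref{thm:strong} for balls]
Define
\[
a_r=\max_{1\le j\le5\sqrt r}Q\big(j,r-\Phi(j)\big).
\]
Consider more generally numbers $h_j=r-j^2/(2\pi^2)+o(r)$, uniformly in $j\le5\sqrt r$. Choosing $\lambda=\lambda_\star/\sqrt r$ in the definition of $Q$, and using Proposition \ref{prop:finite}(i), we get
\[
Q(j,h_j)\le\sqrt r\,G(j/\sqrt r,\lambda_\star)+o(\sqrt r).
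\]
Since $\lambda_\star$ minimises $G(x_\star,\cdot)$, we also have $Q(j,h_j)=c_\star\sqrt r+o(\sqrt r)$ for $j=\lfloor x_\star\sqrt r\rfloor$. Consequently,
\begin{equation}\label{eq:argmax}
\max_jQ(j,h_j)\sim c_\star\sqrt r,\quad\text{and every maximiser satisfies }j\sim x_\star\sqrt r.
\end{equation}
In particular $a_r\sim c_\star\sqrt r$. Under \eqref{eq:R} and with $h_j=r-\Phi(j)$, the errors $o(\sqrt r)$ above become $o(r^{1/4})$, by Proposition \ref{prop:finite}(i) and \eqref{eq:Phi}. So $a_r=c_\star\sqrt r+o(r^{1/4})$ in this case.

Suppose next that $j\sim x_\star\sqrt r$ and $h,h'\sim(1-\rho)r$. Then $(j,h)$ is regular for large $r$. By strict convexity, the minimisers $\lambda$ in $Q(j,h)$ and in $Q(j,h')$ are both equivalent to $\lambda_\star/\sqrt r$. Using each of them in the other minimum, we obtain
\begin{equation}\label{eq:slope}
Q(j,h')-Q(j,h)=(1+o(1))\frac{\lambda_\star}{\sqrt r}\,(h'-h).
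\end{equation}

\emph{The upper bound.} Let $N_{r,j}$ be the number of inner cells with $\Lambda\le r^+$ which lie on the spine at a time in $[\tau_{j-1},\tau_j)$, or in a hole cut off at such a step. By Proposition \ref{prop:clock} and \eqref{eq:theta}, eventually $N_r\le\sum_{j\le5\sqrt r}N_{r,j}$.

Condition on $\F_{j-1}$ and put $h=r^+-R_{j-1}$. If $h<0$ then $N_{r,j}=0$. Otherwise, let $\lambda\le20/j$. A step cuts off a hole of size $k$ with probability at most $w(k)$. By \eqref{eq:first} and \eqref{eq:doubling}, each step contributes to $N_{r,j}$ on average at most
\[
1+C\ex^{\lambda h}\sum_{k\le\ex^j}f_\lambda(k)\le C\ex^{\lambda h}\ex^jf_\lambda(\ex^j).
\]
Using \eqref{eq:steps} and optimising in $\lambda$, we get $\E[N_{r,j}\mid\F_{j-1}]\le C\exp Q(j,h)$. Markov's inequality and the Borel--Cantelli lemma show that almost surely, for all large $r$,
\[
\log N_r\le\max_{j\le5\sqrt r}Q(j,r^+-R_{j-1})+3\log r .
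\]
By \eqref{eq:argmax}, the maximum is attained at some $j\sim x_\star\sqrt r$. By Proposition \ref{prop:spine}, $r^+-R_{j-1}=r-\Phi(j)+B(t_{j-1})+o(r^{3/4})$. So \eqref{eq:slope} gives
\begin{equation}\label{eq:up}
\log N_r\le a_r+(1+o(1))\frac{\lambda_\star}{\sqrt r}B(t_{j-1})+o(r^{1/4}).
\end{equation}

\emph{The lower bound.} Fix $\varepsilon>0$. For each $j$ there are at most $j^2$ integers $h$ such that $(j,h)$ is regular, because $0<-\partial_\lambda F(j,\lambda)\le j^2/(2\pi^2)$. So Lemma \ref{lem:holes} applies to the properties in Proposition \ref{prop:finite}(ii), for all these $h$ simultaneously.

Now let $j\sim x_\star\sqrt r$ attain the maximum defining $a_r$. Put $j'=j+4k_j$ and $h=\lfloor r^--R_{j'}\rfloor$. Almost surely, for all large $r$, the pair $(j,h)$ is regular. Some hole cut off before $\tau_{j'}$ then contains at least $\exp(Q(j,h)-\varepsilon\sqrt j)$ leaves whose clock, measured from the root of the whole tree, is at most $R_{j'}+h\le r^-$. By Proposition \ref{prop:clock}, these leaves are counted by $N'_r$. By Proposition \ref{prop:spine}, $h\ge r-\Phi(j)+B(t_{j'})-C\varepsilon r^{3/4}$ eventually. So \eqref{eq:slope} gives
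\begin{equation}\label{eq:low}
\log N'_r\ge a_r+(1+o(1))\frac{\lambda_\star}{\sqrt r}B(t_{j'})-C\varepsilon r^{1/4}.
\end{equation}

In \eqref{eq:up} and \eqref{eq:low} the indices are equivalent to $x=\pi\sqrt{2\rho r}$, and $\lambda_\star/\sqrt r=\omega\pi^2/x$. Since $\varepsilon$ is arbitrary, \eqref{eq:geom} and \eqref{eq:X} give $\log\|\Ball_r\|-a_r\approx\omega\sigma X_{\rho r}$.
\end{proof}

We close with the other notions of volume. An inner cell has at most two children, so $N_{r-1}\ge N'_r/2$. The number of edges of $\Ball_r$ lies between $N_{r-1}$ and $N_r$, and its number of vertices is at most $N_r+1$.

For a lower bound on the number of vertices, explore the inner cells one at a time, in non-decreasing order of $H$. Each step reveals a new vertex of $\Map_\infty^\dagger$ with conditional probability at least $c$. By the strong law for martingales, $\Ball_r$ eventually has at least $cN_{r-1}/2$ vertices. Hence \eqref{eq:up} and \eqref{eq:low} apply to the numbers of edges and of vertices as well.

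\begin{thebibliography}{99}
\bibitem{Ang} O. Angel, Growth and percolation on the uniform infinite planar triangulation, \emph{Geom. Funct. Anal.} 13 (2003).
\bibitem{BL} R. F. Bass and D. A. Levin, Harnack inequalities for jump processes, \emph{Potential Anal.} 17 (2002).
\bibitem{BBCK} J. Bertoin, T. Budd, N. Curien and I. Kortchemski, Martingales in self-similar growth-fragmentations and their connections with random planar maps, \emph{Probab. Theory Related Fields} 172 (2018).
\bibitem{BCK} J. Bertoin, N. Curien and I. Kortchemski, Random planar maps and growth-fragmentations, \emph{Ann. Probab.} 46 (2018).
\bibitem{Bud} T. Budd, The peeling process of infinite Boltzmann planar maps, \emph{Electron. J. Combin.} 23 (2016).
\bibitem{BC} T. Budd and N. Curien, Geometry of infinite planar maps with high degrees, \emph{Electron. J. Probab.} 22 (2017).
\bibitem{BCM} T. Budd, N. Curien and C. Marzouk, Infinite random planar maps related to Cauchy processes, \emph{J. \'Ec. polytech. Math.} 5 (2018), 749--791.
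\bibitem{CC} M. E. Caballero and L. Chaumont, Conditioned stable L\'evy processes and the Lamperti representation, \emph{J. Appl. Probab.} 43 (2006).
\bibitem{Cur} N. Curien, \emph{Peeling Random Planar Maps}, Lecture Notes in Mathematics 2335, Springer, 2023.
\bibitem{CLG} N. Curien and J.-F. Le Gall, Scaling limits for the peeling process on random maps, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 322--357.
\bibitem{Gor} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969).
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{K1} E. Kammerer, On large $3/2$-stable maps, arXiv:2304.01167.
\bibitem{K2} E. Kammerer, Distances on the $\mathrm{CLE}_4$, critical Liouville quantum gravity and $3/2$-stable maps, arXiv:2311.08571.
\bibitem{LGM} J.-F. Le Gall and G. Miermont, Scaling limits of random planar maps with large faces, \emph{Ann. Probab.} 39 (2011).
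\end{thebibliography}

\end{document}
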